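\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vo}{v_{\text{\o}}}
\newcommand{\qm}{\mathfrak{q}}
\newcommand{\dS}{\,d\Sigma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relativistic cancellation and stability without cut-off]
{A Short Proof of Asymptotic Stability for the Relativistic Boltzmann
Equation without Angular Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Boltzmann equation, non-cutoff kernel, cancellation lemma.}
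\subjclass[2020]{35Q20, 35R11, 76P05, 83A05.}

\begin{abstract}
Jang and Strain proved that small perturbations of the relativistic Maxwellian
in a periodic box give unique global solutions of the relativistic Boltzmann
equation without angular cut-off, and that these solutions return to
equilibrium. We give a short and self-contained proof of their theorem. It rests
on an exact relativistic version of the cancellation lemma of Alexandre,
Desvillettes, Villani and Wennberg, which had been thought to fail. This identity
replaces both the asymptotic analysis of the frequency multiplier and the dual
representation of the collision operator. Hard and soft interactions are treated
together, and the admissible range of the kinetic exponent grows from
$-2<\rho<2$ to $\rho>-5/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of particles with speeds close to that of light is described by the
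relativistic Boltzmann equation. With all physical constants equal to one, it reads
\begin{equation}\label{RBE}
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad
\hat p=\frac p{p^0},\quad p^0=\sqrt{1+|p|^2}.
\end{equation}
Here $F=F(t,x,p)$, $t\ge0$, $x\in\T^3=(\R/2\pi\mathbb Z)^3$, $p\in\R^3$, and
\[
Q(F,G)(p)=\int_{\R^3}dq\int_{\mathbb S^2}d\omega\ \vo\,\sigma(g,\theta)
\big[F(q')G(p')-F(q)G(p)\big],
\]
in the notation of \S\ref{ss:not}. The relativistic Maxwellian
$J(p)=e^{-p^0}/(4\pi)$ is a steady state. For long-range forces the kernel
$\sigma$ is not integrable at the scattering angle $\theta=0$. The two terms of
$Q$ are then separately infinite, and every estimate must use their cancellation.

In Newtonian mechanics the standard tool for this is the cancellation lemma of
\cite{ADVW}, which replaces $p'$ by $p$ under the integral while $q$ stays fixed.
We show that it has an exact relativistic counterpart, and that the stability
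of $J$ follows from it in a few pages.

\subsection{Previous results with angular cut-off}
The linearized equation was solved by Dudy\'nski and Ekiel-Je\.zewska \cite{DE}.
Nonlinear stability on the torus is due to Glassey and Strauss \cite{GlS} for
hard interactions and to Strain \cite{St10} for soft ones. For the physical
background see \cite{dG}.

\subsection{Previous results without angular cut-off}
The Newtonian stability problem was solved by Gressman and Strain \cite{GrS} and
by Alexandre, Morimoto, Ukai, Xu and Yang in a series of papers that includes
\cite{AMUXY}. The relativistic problem was taken up in Jang's thesis \cite{Jang}
and settled by Jang and Strain \cite{JS}; see also \cite{JS2}. We know of no other
proof. Chapman, Jang and Strain \cite{CJS} had found that the Jacobian of
$p\mapsto p'$ at fixed $(q,\omega)$ degenerates, and it is argued in
\cite[\S2.7, \S3.1]{JS} that the relativistic cancellation lemma is false. Much of
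\cite{JS} is devoted to working without it. We explain in \S\ref{ss:strategy} why
neither obstruction affects the identity proved here.

\section{Statement of the main results and strategy}

\subsection{Notation and the collision measure}\label{ss:not}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$.
Constants may depend on the kernel and on fixed exponents such as $l,m,n,N$. The
$L^2(\R^3_p)$ pairing is $\langle\cdot,\cdot\rangle$, and $B_R=\{|p|\le R\}$.
Four-momenta $p^\mu=(p^0,p)$ have the Lorentz product
$p^\mu q_\mu=-p^0q^0+p\cdot q$. The quantities
\[
g(p,q)^2=|p-q|^2-(p^0-q^0)^2=2(p^0q^0-p\cdot q-1),\qquad s(p,q)=g(p,q)^2+4
\]
are Lorentz invariant. We put $g=g(p,q)$, $s=s(p,q)$ and $\vo=g\sqrt s/(p^0q^0)$.

Boost to the frame in which $p+q=0$. There the outgoing momenta are
$p'=g\omega/2$ and $q'=-g\omega/2$, and $\theta$ is the angle between $p$ and
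$p'$. Thus $p',q'$ depend only on $\omega$ and on
$p^\mu+q^\mu=p'^\mu+q'^\mu$. In this frame the four momenta have equal energies
and form a rectangle. Hence $g(p',q')=g$ and
\begin{equation}\label{rect}
\bar g:=g(p,p')=g(q,q')=g\sin\tfrac\theta2,\qquad
\tilde g:=g(p',q)=g(p,q')=g\cos\tfrac\theta2 .
\end{equation}
All collision integrals are taken against the measure
\begin{equation}\label{Sigma}
d\Sigma:=\vo\,\sigma\,d\omega\,dq\,dp
=2s\sigma\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,
\frac{dp}{p^0}\frac{dq}{q^0}\frac{dp'}{p'^0}\frac{dq'}{q'^0}.
\end{equation}
The equality is the classical center-of-momentum reduction \cite{dG,St11}: the
measure $dp/p^0$ is Lorentz invariant, and polar coordinates in the above frame
turn $\delta^{(4)}dp'dq'/(p'^0q'^0)$ into $g\,d\omega/(2\sqrt s)$. The argument
of $\delta^{(4)}$ is a submersion in any two distinct momenta, so by the coarea
formula it may be integrated out in any two of them. The measure $d\Sigma$ and the
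functions $g,\bar g,\theta$ are unchanged by the two exchanges
\begin{equation}\label{sym}
(p,q)\leftrightarrow(p',q'),\qquad (p,p')\leftrightarrow(q,q').
\end{equation}
Inside such integrals $h,h',h_*,h'_*$ stand for $h(p),h(p'),h(q),h(q')$.

\subsection{Hypothesis on the collision kernel}
Throughout we assume
\begin{equation}\label{kernel}
\sigma(g,\theta)=g^\rho\sigma_0(\theta),\qquad
\sigma_0(\theta)\approx\theta^{-2-\gamma}1_{\{0<\theta\le\pi/2\}},\qquad
0<\gamma<1,\quad \rho>-\tfrac52 .
\end{equation}
Put $\kappa=\rho+\gamma$. The interaction is \emph{hard} if $\kappa\ge0$ and
\emph{soft} if $\kappa<0$. The angular hypothesis, including the support
condition, is that of \cite[\S2.3]{JS}. The exponents allowed there are
$-\gamma\le\rho<2$ and $-\min\{\frac32+\gamma,2\}<\rho<-\gamma$, and
\eqref{kernel} contains all of them.

\subsection{Linearization}
Let $M=\sqrt J$ and $F=J+Mf$. Since $MM_*=M'M'_*$, equation \eqref{RBE} becomes
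\begin{equation}\label{eq}
\partial_tf+\hat p\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(f,h)=M^{-1}Q(Mf,Mh)$ and $Lf=-\Gamma(M,f)-\Gamma(f,M)$. In weak form,
\begin{equation}\label{weak}
\langle\Gamma(f,h),\eta\rangle=\int f_*h\,(M'_*\eta'-M_*\eta)\dS .
\end{equation}
We shall see that for Schwartz $\eta$ this converges absolutely whenever
$f,h\in L^2$. Solutions of \eqref{eq} are understood in the sense of
distributions. Let $P$ be the $L^2_p$ projection onto
\[
\cN=\operatorname{span}\{M,p_1M,p_2M,p_3M,p^0M\},
\]
and let $P^\perp=1-P$. Both act on tempered distributions. The data have the mass,
momentum and energy of $J$ when
\begin{equation}\label{zero}
P\int_{\T^3}f_0\,dx=0 .
\end{equation}

\subsection{Spaces and the main theorem}
Let $w(p)=p^0$ and $\nu=w^{\kappa/2}$. For $l\in\R$ define Hilbert spaces $I_l$
and $I_l^*$ on $\R^3_p$ by
\[
|h|_{I_l}=|w^{l+\kappa/4}h|_{H^{\gamma/2}},\qquad
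|G|_{I_l^*}=|w^{l-\kappa/4}G|_{H^{-\gamma/2}} .
\]
Then $I_l^*$ is the dual of $I_{-l}$, and
$|\langle G,w^{2l}h\rangle|\le|G|_{I_l^*}|h|_{I_l}$. For $|p-p'|\le1$ and
$a\in\R$ we have $w(p)\approx w(p')$ and $|w^a(p)-w^a(p')|\lesssim|p-p'|w^a(p)$.
The Gagliardo form of the $H^{\gamma/2}$ norm therefore gives, for each fixed
$r\in(0,1]$,
\begin{equation}\label{gag}
|h|_{I_l}^2\approx\int w^{2l}\nu h^2dp
+\iint_{|p-p'|\le r}(w^{2l}\nu)(p)\frac{(h(p)-h(p'))^2}{|p-p'|^{3+\gamma}}dp\,dp'.
\end{equation}
So this norm is equivalent to the norm of $I^{\rho,\gamma}_l$ in \cite{JS}, and
$|h|_{I_l}\lesssim|h|_{I_{l+n}}$ for $n\ge0$. On $\T^3\times\R^3$ we use
\[
\|f\|_{H^N_l}^2=\sum_{|\alpha|\le N}\|w^l\partial_x^\alpha f\|_{L^2_{x,p}}^2,
\qquad I_{l,N}=H^N(\T^3;I_l),\qquad I^*_{l,N}=H^N(\T^3;I^*_l).
\]
On a time interval, which is $(0,\infty)$ unless another is named, let
\[
X_l=L^\infty_tH^N_l\cap L^2_tI_{l,N},\qquad Y_l=L^2_tI^*_{l,N}.
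\]
The norm of $X_l$ is the sum of the two norms.

\begin{theorem}[Main theorem]\label{main}
Assume \eqref{kernel}. Fix an integer $N\ge2$ and $l,m\ge0$. There is $\eta_0>0$
with the following property. If $f_0$ satisfies \eqref{zero} and
$\|f_0\|_{H^N_{l+m}}\le\eta_0$, then \eqref{eq} has a global solution
$f\in X_{l+m}\cap C([0,\infty);H^N_{l+m})$, and this is the only solution in
$X_0$. For hard interactions there is $\lambda>0$, independent of $l$ and $m$,
such that
\begin{equation}\label{harddecay}
\|f(t)\|_{H^N_l}\lesssim e^{-\lambda t}\|f_0\|_{H^N_l}.
\end{equation}
For soft interactions and $m>0$,
\begin{equation}\label{softdecay}
\|f(t)\|_{H^N_l}\lesssim(1+t)^{-2m/|\rho+\gamma|}\|f_0\|_{H^N_{l+m}}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.2]{JS}, with a larger range of $\rho$ and without the
condition $l\ge|\kappa|/4$ in \eqref{softdecay}. In \cite{JS} the soft decay
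estimate is printed with no constant in front. The proof there concerns an energy
that is only equivalent to the squared norm, so it gives \eqref{softdecay}.
Remark \ref{rem:const} shows that the constant cannot be omitted.

\subsection{Main estimates}
The first result is the cancellation lemma.

\begin{theorem}\label{thm:cancel}
For every measurable $\Psi\ge0$,
\[
\int\Psi(p',q,\theta)\dS=\int\Psi(p,q,\theta)\,\mathcal J\dS,\qquad
\mathcal J=\Big(\cos\frac\theta2\Big)^{-4-\rho}
\Big(1+\frac{g^2}s\tan^2\frac\theta2\Big).
\]
In particular $|\mathcal J-1|\lesssim\theta^2$ for $\theta\le\pi/2$, uniformly in $g$.
\end{theorem}

We prove the next two results for Schwartz functions. They extend by density.

\begin{theorem}\label{thm:upper}
For $l\in\R$ and $n\ge0$,
\[
|\langle\Gamma(f,h),\eta\rangle|\lesssim
|w^{-n}f|_{L^2}\,|h|_{I_{l+n}}\,|\eta|_{I_{-l}}.
\]
In particular $\Gamma:L^2\times I_l\to I_l^*$ and $L:I_l\to I_l^*$ are bounded.
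\end{theorem}

\begin{theorem}\label{thm:coer}
There is $c_0>0$ such that for every $l\ge0$, with $C$ and $R$ depending on $l$,
\begin{equation}\label{garding}
\langle Lh,w^{2l}h\rangle\ge c_0|h|_{I_l}^2-C|h|_{L^2(B_R)}^2 .
\end{equation}
Moreover $LP=PL=0$, $P\Gamma(h,h)=0$, and
\begin{equation}\label{gap}
\langle Lh,h\rangle\gtrsim|P^\perp h|_{I_0}^2 .
\end{equation}
\end{theorem}

\subsection{Main difficulties and the strategy}\label{ss:strategy}
In the rest frame of $q$ the collision measure is invariant under rotations, and
by \eqref{rect} a collision multiplies the radial variable $g$ by
$\cos(\theta/2)$. Theorem \ref{thm:cancel} is this dilation of one variable. We
never hold $\omega$ fixed, so the Jacobian of \cite{CJS} does not occur. The
divergent integral of \cite[\S2.7, \S3.1]{JS} diverges at the end of its range
where the scattering angle tends to $\pi$. That end is absent when $\sigma$ is
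supported in $\theta\le\pi/2$. The Newtonian Jacobian has the same kind of
singularity at $\theta=\pi$.

The identity removes the two longest parts of the earlier proof. The frequency
multiplier of \cite[\S3, \S8]{JS} is handled by the one-line splitting
\eqref{split}. The dual estimates of \cite[\S4.3, \S7.2]{JS} are replaced by the
product rule \eqref{product}.

Four further devices shorten the rest. Lemma \ref{lem:point} shows that $p^0$ and
$p'^0$ are comparable up to factors that the Maxwellian absorbs, so one argument
covers all weights and both signs of $\kappa$. A maximal function bounds
differences by values at $p$ and $p'$ alone, so no intermediate change of variables
is needed. A two-step chain replaces Fourier redistribution in the lower bound.
Finally, a Fourier transform in time replaces the macroscopic equations of Guo's
energy method \cite{Guo}, and the solution comes from one global contraction.

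Several ingredients are known. Theorem \ref{thm:cancel} is modelled on
\cite{ADVW}. Related integrals at fixed $(p',q)$ are computed in \cite{dG,St10}
and in \cite[Proposition 4.2, \S7.2]{JS}. The splitting \eqref{split} is the
Newtonian argument recalled in \cite[\S3.1]{JS}, and it leads to an analogue of the
triple norm of \cite{AMUXY}. Placing the difference on the factor of lower
frequency follows \cite{GrS,JS}. The maximal function inequality is in \cite{BH}.
Lemma \ref{lem:kernel} is a variant of \cite[Proposition 5.1]{JS}, and chaining is
a standard tool for nonlocal energies; see for example \cite{CS}. Our estimate of
$Pf$ is in the spirit of the space-time Poincar\'e inequality of \cite{AAMN}, and
rests on the condition of Shizuta and Kawashima \cite{SK}. The soft decay combines
the interpolation of Strain and Guo \cite{SG} with an integral inequality of the
type found in \cite{Ko}.

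All of these are proved below in the form needed, and no result of \cite{JS} is
used. We quote only the Hardy--Littlewood maximal theorem on $L^2$, the compactness
of the restriction $H^{\gamma/2}(\R^3)\to L^2(B_R)$, and a theorem of Lions stated
in \S\ref{ss:linear}.

\subsection{Outline}
Theorems \ref{thm:cancel}, \ref{thm:upper} and \ref{thm:coer} are proved in
\S\ref{s:cancel}, \S\ref{s:upper} and \S\ref{s:coer}. Theorem \ref{main} is
deduced in \S\ref{s:global}.

\subsection{Preliminary lemmas}
For $a\in\R$ and $K\ge1$ put
\[
A_a(p,q)=\vo\,g^a,\qquad \qm=\min\{q^0,q'^0\},\qquad\beta_K=\min\{1,K\bar g\}.
\]

\begin{lemma}\label{lem:elem}
For all $p,q$,
\begin{equation}\label{gs}
\frac{|p-q|}{\sqrt{p^0q^0}}\le g\le|p-q|,\qquad\frac{p^0}{q^0}\le s\le4p^0q^0 .
\end{equation}
If $a>-5/2$ and $c>0$, then
\begin{equation}\label{Aint}
\int A_a(p,q)^2e^{-cq^0}dq\lesssim(p^0)^a .
\end{equation}
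\end{lemma}

\begin{proof}
We have $|1\pm p\cdot q|\le p^0q^0$ and
\[
g^2=2\,\frac{|p-q|^2+|p\times q|^2}{p^0q^0+p\cdot q+1},\qquad
p^0q^0-p\cdot q\ge p^0(q^0-|q|)\ge\frac{p^0}{2q^0}.
\]
With the definitions of $g$ and $s$, these give \eqref{gs}. It follows that
\begin{equation}\label{close}
|p-q|\le g\,q^0\sqrt s\le3g\,q^0\qquad\text{if }g\le1 .
\end{equation}
By \eqref{gs} again,
\[
A_a=\frac{s^{1+a/2}}{p^0q^0}\Big(\frac g{\sqrt s}\Big)^{1+a}
\lesssim(q^0)^C(p^0)^{a/2}\Big(\frac g{\sqrt s}\Big)^{1+a}.
\]
The last factor is bounded unless $a<-1$ and $g\le1$. In that case it is
$\lesssim(|p-q|/q^0)^{1+a}$ by \eqref{close}. Since $2(1+a)>-3$, we get \eqref{Aint}.
\end{proof}

\begin{lemma}\label{lem:point}
Let $a\in\R$. Every collision with $\theta\le\pi/2$ satisfies
\begin{gather}
\max\{p^0,p'^0,q^0,q'^0\}\le8\qm^2\min\{p^0,p'^0\},\label{energies}\\
|p-p'|\le2q^0q'^0\beta_1,\qquad |p-p'|\le3\qm\bar g\quad\text{if }\bar g\le1,
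\label{jump}\\
|(w'/w)^a-1|\lesssim\qm^C\min\{\beta_1,|p-p'|/p^0\},\qquad
|M'_*-M_*|\lesssim\qm\,\beta_1e^{-\qm/2}.\label{weights}
\end{gather}
\end{lemma}

\begin{proof}
Let $z\in\{q,q'\}$ have energy $\qm$. By \eqref{rect}, each of the four momenta
$y$ has $s(y,z)\le s$, so $y^0\le\qm s$ by \eqref{gs}. If $y\in\{p,p'\}$, then
$\theta\le\pi/2$ gives $s\le2s(y,z)\le8\qm y^0$. This proves \eqref{energies}.
Since $|p-p'|=|q-q'|\le2q^0q'^0$, we get \eqref{jump} by applying \eqref{gs} and
\eqref{close} to the pair $q,q'$. In particular
\begin{equation}\label{minjump}
\min\{1,|p-p'|\}\le3\qm\beta_1.
\end{equation}
The mean value theorem, \eqref{energies} and \eqref{minjump} give \eqref{weights}.
\end{proof}

\section{The relativistic cancellation lemma}\label{s:cancel}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
We prove the identity for each fixed $q$. By \eqref{Sigma}, the integration in the
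other variables is against
\[
2s\sigma\,\delta^{(4)}\frac{dp}{p^0}\frac{dp'}{p'^0}\frac{dq'}{q'^0}
=g^{1+\rho}\sqrt s\,\sigma_0(\theta)\,d\omega\,\frac{dp}{p^0}.
\]
By Lorentz invariance of the left side we may take $q=0$. The measure is then
invariant under simultaneous rotations of $p,p',q'$. Hence neither side of the
identity changes if $\Psi(\cdot,0,\theta)$ is replaced by its average over
rotations. We may thus assume that $\Psi(y,0,\theta)=\psi(g(y,0),\theta)$.

For $q=0$ we have $p^0=1+g^2/2$ and $|p|=g\sqrt s/2$. So on radial functions
$dp/p^0=4\pi|p|\,dp^0=2\pi g^2\sqrt s\,dg$, and the measure becomes
\[
4\pi^2\,g^{3+\rho}(g^2+4)\,dg\ \sigma_0(\theta)\sin\theta\,d\theta .
\]
Put $c=\cos(\theta/2)$. By \eqref{rect}, $\Psi(p',0,\theta)=\psi(cg,\theta)$, and
\[
\int_0^\infty\psi(cg,\theta)\,g^{3+\rho}(g^2+4)\,dg
=\int_0^\infty\psi(g,\theta)\,c^{-4-\rho}g^{3+\rho}(c^{-2}g^2+4)\,dg .
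\]
Since $c^{-4-\rho}(c^{-2}g^2+4)=\mathcal J\,(g^2+4)$, the proof is complete.
\end{proof}

We use the theorem only through the following two bounds.

\begin{corollary}\label{cor}
Let $y\in\{p,p'\}$, $z\in\{q,q'\}$, $K\ge1$ and $\Psi\ge0$. Then
\begin{equation}\label{size}
\int\beta_K\Psi(y,z)\dS\lesssim K^\gamma\iint\Psi(p,q)A_\kappa\,dp\,dq .
\end{equation}
If $\Psi$ has any sign and the left side below converges absolutely, then
\begin{equation}\label{cancel}
\Big|\int\big[\Psi(p',q)-\Psi(p,q)\big]\dS\Big|
\lesssim\iint|\Psi(p,q)|A_\rho\,dp\,dq .
\end{equation}
The same holds with $\Psi(p,q')$ in place of $\Psi(p',q)$.
\end{corollary}

\begin{proof}
By \eqref{rect}, $\beta_K\le\min\{1,K\theta g(y,z)\}$. By \eqref{sym}, Theorem
\ref{thm:cancel} and $\mathcal J\lesssim1$, the left side of \eqref{size} is
therefore $\lesssim\int\min\{1,K\theta g\}\Psi(p,q)\dS$ in all four cases. Now use
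$\int_0^\infty\min\{1,K\theta g\}\theta^{-1-\gamma}d\theta=C(Kg)^\gamma$, which
holds because $0<\gamma<1$.

For \eqref{cancel} we may assume that the right side is finite. By Theorem
\ref{thm:cancel}, the integral over $\{\theta>\varepsilon\}$ equals
$\int_{\theta>\varepsilon}\Psi(p,q)(\mathcal J-1)\dS$. Use
$|\mathcal J-1|\lesssim\theta^2$ and let $\varepsilon\to0$. The last assertion
follows from \eqref{sym}.
\end{proof}

For Schwartz functions, \eqref{minjump} bounds the integrands in \eqref{weak} and in
\S\ref{s:coer} by $\beta_1$ times a sum of rapidly decreasing functions of the
pairs $(y,z)$. These integrals converge absolutely by \eqref{size}. Each use of
\eqref{sym} in them, including the derivation of \eqref{weak}, is justified by
restricting to $\theta>\varepsilon$ and letting $\varepsilon\to0$.

\section{Main upper bound estimate}\label{s:upper}

\subsection{Size estimate and differences}

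\begin{lemma}\label{lem:size}
Let $c>0$, $K\ge1$ and $y_1,y_2\in\{p,p'\}$. Then
\[
\int\beta_K\,e^{-c\qm}\,\nu(p)^{-1}|f(q)H(y_1)E(y_2)|\dS
\lesssim K^\gamma|f|_{L^2}|H|_{L^2}|E|_{L^2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side is at most
\[
\int\beta_K\frac{f(q)^2H(y_1)^2}{A_\kappa(y_1,q)}\dS\ \cdot
\int\beta_K\,e^{-2c\qm}\frac{A_\kappa(y_1,q)}{\nu(p)^2}E(y_2)^2\dS .
\]
The first factor is $\lesssim K^\gamma|f|_{L^2}^2|H|_{L^2}^2$ by \eqref{size}. Let
$z\in\{q,q'\}$ have energy $\qm$. Since $g(y_1,q)\approx g(y_2,z)$,
\eqref{energies} gives $A_\kappa(y_1,q)\lesssim\qm^2A_\kappa(y_2,z)$ and
$\nu(y_2)\lesssim\qm^C\nu(p)$. So the second factor is at most a constant times
\[
\sum_{z\in\{q,q'\}}\int\beta_K\,e^{-cz^0}
\frac{A_\kappa(y_2,z)}{\nu(y_2)^2}E(y_2)^2\dS
\lesssim K^\gamma\iint e^{-cq^0}\frac{A_\kappa^2}{\nu(p)^2}E(p)^2dp\,dq .
\]
This is $\lesssim K^\gamma|E|_{L^2}^2$ by \eqref{Aint}.
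\end{proof}

\begin{lemma}\label{lem:max}
Let $E\in L^2(\R^3)$ have Fourier support in $\{|\xi|\le K\}$, with $K\ge1$. There
is a function $E^\sharp\ge0$ such that, uniformly in $K$ and in collisions with
$\theta\le\pi/2$,
\[
|E^\sharp|_{L^2}\lesssim|E|_{L^2},\qquad
|E(p')-E(p)|\lesssim\qm\,\beta_K\big(E^\sharp(p)+E^\sharp(p')\big).
\]
\end{lemma}

\begin{proof}
Let $W$ be the Hardy--Littlewood maximal function of $|\nabla E|$, so that
$|W|_{L^2}\lesssim K|E|_{L^2}$. Integration along rays shows that the mean of
$|E-E(y)|$ over the ball $B(y,r)$ is at most $rW(y)$. Take $r=|p-p'|$ and average
$|E(p)-E(z)|+|E(z)-E(p')|$ over $z\in B(p,r)\subset B(p',2r)$. This gives
\[
|E(p')-E(p)|\lesssim|p-p'|\big(W(p)+W(p')\big).
\]
Put $E^\sharp=|E|+W/K$. The claim is trivial if $K\bar g\ge1$, and otherwise it
follows from \eqref{jump}.
\end{proof}

\subsection{The trilinear estimate}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
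Normalize $|w^{-n}f|_{L^2}=1$. Put $H=w^{l+\kappa/4}h$, $E=w^{-l+\kappa/4}\eta$
and $a=l-\kappa/4$. Then \eqref{weak} reads
\[
\langle\Gamma(f,h),\eta\rangle
=T(H,E)+\int f_*\,\nu^{-1}HE'\,\big[M'_*(w'/w)^a-M_*\big]\dS,
\]
where
\[
T(H,E)=\int f_*M_*\,\nu^{-1}H\,(E'-E)\dS .
\]
The square bracket is $O(\beta_1e^{-\qm/4})$ by \eqref{weights}, and
$|f_*|\lesssim\qm^{2n}w^n|(w^{-n}f)_*|$ by \eqref{energies}. So Lemma
\ref{lem:size} bounds the second term by
$C|w^nH|_{L^2}|E|_{L^2}\lesssim|h|_{I_{l+n}}|\eta|_{I_{-l}}$. It remains to show
\begin{equation}\label{Tgoal}
|T(H,E)|\lesssim|H|_{H^{\gamma/2}}|E|_{H^{\gamma/2}}.
\end{equation}

For $j\ge0$, let $H_j$ and $E_j$ be the parts of $H$ and $E$ with frequencies
$2^j\le(1+|\xi|^2)^{1/2}<2^{j+1}$. Since
$|f_*M_*|\lesssim e^{-\qm/4}|(w^{-n}f)_*|$, Lemmas \ref{lem:size} and
\ref{lem:max} give
\begin{equation}\label{T1}
\int|f_*M_*\nu^{-1}H_j(E_k'-E_k)|\dS\lesssim2^{\gamma k}|H_j|_{L^2}|E_k|_{L^2}.
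\end{equation}
For Schwartz $H$ and $E$ this is summable in $j$ and $k$, so
$T(H,E)=\sum_{j,k}T(H_j,E_k)$. When $j<k$ we move the difference to $H_j$:
\begin{multline}\label{product}
\nu^{-1}H_j(E_k'-E_k)=\nu^{-1}(H_j-H_j')E_k'+\nu^{-1}(1-\nu/\nu')H_j'E_k'\\
+\big[(\nu^{-1}H_jE_k)'-\nu^{-1}H_jE_k\big].
\end{multline}
Multiply by $f_*M_*$ and integrate. By Lemmas \ref{lem:size} and \ref{lem:max} and
\eqref{weights}, the first two terms converge absolutely and contribute
$O(2^{\gamma j}|H_j|_{L^2}|E_k|_{L^2})$. The third term then converges absolutely
by \eqref{T1}. By \eqref{cancel}, the Cauchy--Schwarz inequality in $q$, and
\eqref{Aint}, its contribution is at most a constant times
\[
\iint|f_*M_*|A_\rho\,\nu^{-1}|H_jE_k|\,dp\,dq
\lesssim\int w^{-\gamma/2}|H_jE_k|\,dp\le|H_j|_{L^2}|E_k|_{L^2}.
\]
Thus for all $j,k$,
\[
|T(H_j,E_k)|\lesssim2^{\gamma\min\{j,k\}}|H_j|_{L^2}|E_k|_{L^2}
\approx2^{-\gamma|j-k|/2}|H_j|_{H^{\gamma/2}}|E_k|_{H^{\gamma/2}}.
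\]
Young's inequality for sequences gives \eqref{Tgoal}. The bound on $L$ follows by
taking $n=0$ for $\Gamma(M,h)$ and $n$ large for $\Gamma(h,M)$.
\end{proof}

The bound \eqref{T1} holds with any $L^2$ function in place of $H_j$. Taking $n=0$
and $l=-\kappa/4$, and summing in $k$ only, we see that \eqref{weak} converges
absolutely for $f,h\in L^2$ and Schwartz $\eta$, with
\begin{equation}\label{L2L2}
|\langle\Gamma(f,h),\eta\rangle|\le C_\eta|f|_{L^2}|h|_{L^2}.
\end{equation}
So the extension of $\Gamma$ by density agrees with \eqref{weak}.

\section{Main coercive estimates}\label{s:coer}

\subsection{Lower bound for the dissipation}
For $\varepsilon>0$ let
\[
\Omega=\big\{(p,p'):0<|p-p'|\le\varepsilon,\ |p^0-p'^0|\le\tfrac12|p-p'|\big\}.
\]

\begin{lemma}\label{lem:kernel}
There is $\varepsilon\in(0,\frac15]$ such that, for all $\Psi\ge0$,
\[
\int_{|q|\le4}\Psi(p,p')\dS\gtrsim
\iint_\Omega\Psi(p,p')\frac{\nu(p)}{|p-p'|^{3+\gamma}}\,dp\,dp' .
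\]
\end{lemma}

\begin{proof}
Fix $(p,p')\in\Omega$ and put $k=p'-p$, $k^0=p'^0-p^0$. In \eqref{Sigma} write
$dq'/q'^0=2\delta(q'^\mu q'_\mu+1)1_{\{q'^0>0\}}d^4q'$ and integrate out
$q'^\mu=q^\mu-k^\mu$. Since $q^0-k^0>0$, we find that over $\Omega$
\[
d\Sigma=4s\sigma\,\delta(\phi(q))\,\frac{dq\,dp\,dp'}{q^0p^0p'^0},\qquad
\phi(q)=2(k\cdot q-k^0q^0)-\bar g^2 .
\]
Write $q=y+tk/|k|$ with $y\perp k$. Then $|k|\le\partial_t\phi\le3|k|$. If
$|y|\le1$, then $|\phi(y)|\le3|k|$, because $\bar g\le|k|\le1$. So $\phi$ has one
zero on this line, at a point with $|q|\le4$, and
$\int\delta(\phi)\,dt\ge1/(3|k|)$.

Keep only those $y$ in the unit disc whose distance from the projection of $p$ on
$k^\perp$ is at least $\frac12$. They fill an area of at least $3\pi/4$. For them
$|p-q|\ge\frac12$ and $|q|\le4$, so $|p-q|\gtrsim p^0$, and \eqref{gs} gives
$g^2\approx s\approx p^0$. Since $\bar g\le\varepsilon$, we have $\theta\le\pi/2$
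if $\varepsilon$ is small. Therefore
\[
s\sigma\approx sg^\rho(g/\bar g)^{2+\gamma}\gtrsim(p^0)^2\nu(p)|k|^{-2-\gamma}.
\]
Integrating in $t$ and $y$ proves the lemma.
\end{proof}

We fix this $\varepsilon$ and define
\[
\cD(u)=\int\big[M_*M'_*(u-u')^2+(M_*-M'_*)^2u^2\big]\dS .
\]

\begin{lemma}\label{lem:D}
There is $R>0$ such that $|u|_{I_0}^2\lesssim\cD(u)+|u|_{L^2(B_R)}^2$.
\end{lemma}

\begin{proof}
If $|q|\le4$ and $|p-p'|\le1$, then $M_*M'_*\gtrsim1$ and
$|M_*-M'_*|\gtrsim|q^0-q'^0|=|p^0-p'^0|$. So Lemma \ref{lem:kernel} gives
\begin{equation}\label{DOmega}
\cD(u)\gtrsim\iint_\Omega\nu(p)
\frac{(u(p)-u(p'))^2+(p^0-p'^0)^2u(p)^2}{|p-p'|^{3+\gamma}}\,dp\,dp' .
\end{equation}
Let $k=p'-p$. As $|p|\to\infty$, $p'^0-p^0-k\cdot p/|p|\to0$ uniformly for
$|k|\le\varepsilon$. So for $|p|\ge R$ large, all $k$ with
$\varepsilon/2\le|k|\le\varepsilon$ and $|k|/5\le k\cdot p/|p|\le|k|/3$ satisfy
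$|k|/6\le p'^0-p^0\le|k|/2$. Hence $\int_{|p|\ge R}\nu u^2dp\lesssim\cD(u)$.

Next let $p,p'$ be any two points with $0<r=|p-p'|\le\varepsilon/8$. Choose a unit
vector $e\perp p$, and let $Z$ be the ball of radius $r/2$ about $p+6re$. For
$z\in Z$, both $|z-p|$ and $|z-p'|$ lie in $[4r,8r]$. Since $r\le1/40$,
\[
|z^0-p^0|\le r/2+18r^2\le r,\qquad|z^0-p'^0|\le2r .
\]
So $(p,z)$ and $(p',z)$ belong to $\Omega$. Averaging over $Z$ gives
$(u(p)-u(p'))^2\lesssim V(p,r)+V(p',r)$, where
\[
V(p,r)=r^{-3}\int_{4r\le|z-p|\le8r}1_\Omega(p,z)\,(u(p)-u(z))^2dz .
\]
Since $\nu(p)\approx\nu(p')$, it follows that
\begin{align*}
\iint_{|p-p'|\le\varepsilon/8}\nu(p)\frac{(u(p)-u(p'))^2}{|p-p'|^{3+\gamma}}dp\,dp'
&\lesssim\int\nu(p)\int_0^\infty V(p,r)\frac{dr}{r^{1+\gamma}}\,dp\\
&\lesssim\iint_\Omega\nu(p)\frac{(u(p)-u(z))^2}{|p-z|^{3+\gamma}}dp\,dz .
\end{align*}
Now \eqref{DOmega} and \eqref{gag} finish the proof.
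\end{proof}

\subsection{Coercivity with weights}

\begin{proof}[Proof of \eqref{garding}]
Put $u=w^lh$. We use \eqref{weak}, the first symmetry in \eqref{sym}, and
\begin{equation}\label{split}
M_*(M_*-M'_*)=\tfrac12(M_*-M'_*)^2+\tfrac12(J_*-J'_*).
\end{equation}
They give
\begin{align*}
-\langle\Gamma(M,h),w^{2l}h\rangle
&=\int\big[M_*^2u^2-M_*M'_*uu'(w'/w)^l\big]\dS\\
&=\tfrac12\cD(u)+\tfrac12\int u^2(J_*-J'_*)\dS\\
&\qquad+\int M_*M'_*uu'\big(1-(w'/w)^l\big)\dS .
\end{align*}
By \eqref{cancel} and \eqref{Aint}, the second term is $O(|w^{\rho/4}u|_{L^2}^2)$.
By Lemma \ref{lem:point}, the integrand of the third is
$O\big(\beta_1e^{-q^0/4}(u^2/w+u'^2/w')\big)$. By \eqref{size} and \eqref{Aint} the
third term is then $O(\int\nu w^{-1}u^2dp)$, and $\nu w^{-1}\le w^{\rho/2}$.
Finally, Theorem \ref{thm:upper} with $n$ large gives
\[
|\langle\Gamma(h,M),w^{2l}h\rangle|\lesssim|w^{-n}h|_{L^2}|h|_{I_l}
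\le|w^{\rho/4}u|_{L^2}|u|_{I_0}.
\]
Altogether,
\[
\langle Lh,w^{2l}h\rangle\ge\tfrac12\cD(u)-C_l|w^{\rho/4}u|_{L^2}|u|_{I_0}.
\]
Since $w^{\rho/2}/\nu=w^{-\gamma/2}\to0$ at infinity, for any $\delta>0$ the last
term is at most $\delta|u|_{I_0}^2+C|u|_{L^2(B_R)}^2$ in size, with $C$ and $R$
depending on $\delta$ and $l$. Apply Lemma \ref{lem:D}, whose constants do not
depend on $l$, and note that $|u|_{I_0}=|h|_{I_l}$.
\end{proof}

\subsection{The null space}
The rest of Theorem \ref{thm:coer} follows by classical arguments.

\begin{proof}[End of the proof of Theorem \ref{thm:coer}]
Let $S_h=M_*h+Mh_*$ and $S'_h=M'_*h'+M'h'_*$. By \eqref{weak} and \eqref{sym},
\begin{equation}\label{forms}
\begin{split}
\langle Lh,\eta\rangle&=\frac14\int(S_h'-S_h)(S_\eta'-S_\eta)\dS,\\
\langle\Gamma(h,h),\eta\rangle&=\frac12\int hh_*(S'_\eta-S_\eta)\dS .
\end{split}
\end{equation}
So $L$ defines a bounded, symmetric, non-negative form on $I_0$. The conservation
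laws give $S'_\eta=S_\eta$ for $\eta\in\cN$. Hence $LP=PL=0$ and $P\Gamma(h,h)=0$.

We claim that $h\in I_0$ and $\langle Lh,h\rangle=0$ imply $h\in\cN$. Approximate
$h$ in $I_0$ and almost everywhere by Schwartz functions. By \eqref{size}, a null
set of values of any one momentum is $\Sigma$-null. So Fatou's lemma in
\eqref{forms} gives $S'_h=S_h$ $\Sigma$-almost everywhere. With $u=h/M$, this says
\[
u(p)+u(q)=u(p')+u(q')
\]
for almost all $(p,q,\omega)$ with $\theta\le\pi/2$. The restriction on $\theta$
can be dropped, because $\omega\mapsto-\omega$ exchanges $p'$ and $q'$. Fixing a
typical $\omega$, we see that $u(p)+u(q)$ agrees almost everywhere with a function
of $p^\mu+q^\mu$. For each $e\in\R^3$, the flow of the smooth bounded vector field
$(e\times(\hat p-\hat q))\cdot(\nabla_p-\nabla_q)$ preserves $p^\mu+q^\mu$.
Therefore, as distributions on $\R^6$,
\begin{equation}\label{landau}
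(\hat p-\hat q)\times\big(\nabla u(p)-\nabla u(q)\big)=0 .
\end{equation}
Test in $q$ against $\chi\in C_c^\infty$ with $\int\chi\,dq=0$ and
$\int\hat q\chi\,dq=e$. This shows that $e\times\nabla u(p)$ is an affine function
of $\hat p$ for every $e$. So $\nabla u=b+\mathsf A\hat p$ for a vector $b$ and a
matrix $\mathsf A$. By \eqref{landau} every nonzero vector is an eigenvector of
$\mathsf A$, so $\mathsf A$ is a scalar $c$. Thus $u=a+b\cdot p+cp^0$, as claimed.

If \eqref{gap} failed, there would be $h_n$ with $Ph_n=0$, $|h_n|_{I_0}=1$ and
$\langle Lh_n,h_n\rangle\to0$. A subsequence converges weakly in $I_0$, and strongly
in $L^2(B_R)$, to some $h$. Then $Ph=0$, and $\langle Lh,h\rangle=0$ by weak lower
semicontinuity. So $h=0$, which contradicts \eqref{garding} with $l=0$.
\end{proof}

\section{Global existence and decay}\label{s:global}

\subsection{The linear problem}\label{ss:linear}
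We use the following theorem of Lions \cite[Chapter 3]{LM}. Let
$\mathsf V\subset\mathsf H$ be separable Hilbert spaces with dense continuous
inclusion. Let $\mathsf a$ be a bounded sesquilinear form on $\mathsf V$ with
$\operatorname{Re}\mathsf a(u,u)\ge c|u|_{\mathsf V}^2-C|u|_{\mathsf H}^2$, $c>0$.
For $T<\infty$, $u_0\in\mathsf H$ and $G\in L^2(0,T;\mathsf V')$, there is a unique
$u\in L^2(0,T;\mathsf V)$ with $\partial_tu+\mathsf a(u,\cdot)=G$ and $u(0)=u_0$.
It belongs to $C([0,T];\mathsf H)$ and satisfies
$\frac12\frac d{dt}|u|_{\mathsf H}^2+\operatorname{Re}\mathsf a(u,u)
=\operatorname{Re}G(u)$.

\begin{proposition}\label{prop:lin}
Let $l\ge0$, and work on $(0,T)$ with $0<T\le\infty$. Let $f_0\in H^N_l$ satisfy
\eqref{zero}, and let $G\in Y_l$ satisfy $PG=0$. Then
\[
\partial_tf+\hat p\cdot\nabla_xf+Lf=G,\qquad f(0)=f_0,
\]
has a unique solution $f\in X_l$. It is continuous with values in $H^N_l$ and
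satisfies \eqref{zero} at every time. With $C_l$ independent of $T$,
\begin{equation}\label{linest}
\|f\|_{X_l}\le C_l\big(\|f_0\|_{H^N_l}+\|G\|_{Y_l}\big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $T<\infty$. The Fourier coefficient $u=f_k$,
$k\in\mathbb Z^3$, must solve
\begin{equation}\label{mode}
\partial_tu+ik\cdot\hat p\,u+Lu=G_k .
\end{equation}
Take $\mathsf H=L^2(w^{2l}dp)$, $\mathsf V=\mathsf H\cap I_l$ and
$\mathsf a(u,v)=\langle(ik\cdot\hat p+L)u,w^{2l}v\rangle$, now with complex scalars.
Since $|\hat p|\le1$, Theorems \ref{thm:upper} and \ref{thm:coer} show that Lions'
theorem applies. So \eqref{mode} has a unique solution, and by \eqref{garding}
\begin{equation}\label{wenergy}
\frac d{dt}|w^lu|_{L^2}^2+c_0|u|_{I_l}^2\le C|u|_{L^2(B_R)}^2+C|G_k|_{I_l^*}^2 .
\end{equation}
The energy identity with weight zero and \eqref{gap} give
\begin{equation}\label{energy}
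|u(T)|_{L^2}^2+\int_0^T|P^\perp u|_{I_0}^2dt
\lesssim|u(0)|_{L^2}^2+\int_0^T|G_k|_{I_0^*}|u|_{I_0}dt .
\end{equation}
All constants here and below are independent of $k$ and $T$.

We now estimate $Pu$. If $k=0$, then $\partial_tPu=0$, so $Pu=0$. Let $k\ne0$, and
put $\tilde u(\tau)=\int_0^Te^{-i\tau t}u\,dt$, $b=\tau+k\cdot\hat p$ and
$\Lambda=|\tau|+|k|$. Then
\begin{equation}\label{FT}
ib\,\tilde u=-LP^\perp\tilde u+\tilde G_k+u(0)-e^{-i\tau T}u(T).
\end{equation}
For $\phi\in\cN$ we have
\begin{equation}\label{finite}
|b\phi|_{L^2}\approx\Lambda|\phi|_{L^2},\qquad
|b\phi|_{I_0}\lesssim\Lambda|\phi|_{L^2},\qquad
|b^2\phi|_{I_0^*}\lesssim\Lambda^2|\phi|_{L^2}.
\end{equation}
Indeed, by homogeneity it is enough to consider $(\tau,k)\in\R^4$ and $\phi\in\cN$
with $\Lambda=|\phi|_{L^2}=1$. This set is compact. The three norms are continuous
on it, and the first is positive because $b\ne0$ for almost every $p$.

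Pair \eqref{FT} with $bP\tilde u$ and write
$\tilde u=P\tilde u+P^\perp\tilde u$ on the left. By \eqref{finite} and
$\Lambda\ge1+|\tau|$,
\[
|P\tilde u|_{L^2}\lesssim|P^\perp\tilde u|_{I_0}+|\tilde G_k|_{I_0^*}
+\frac{|u(0)|_{L^2}+|u(T)|_{L^2}}{1+|\tau|}.
\]
Square, integrate in $\tau$, and use Plancherel's theorem and \eqref{energy}. Since
all norms on $\cN$ are equivalent, we obtain for every $k$
\[
\int_0^T|u|_{I_0}^2dt\lesssim|u(0)|_{L^2}^2
+\int_0^T\big(|G_k|_{I_0^*}^2+|G_k|_{I_0^*}|u|_{I_0}\big)dt .
\]
Young's inequality removes the last product. The result controls the term
$|u|_{L^2(B_R)}^2$ in \eqref{wenergy}, so
\[
\sup_{[0,T]}|w^lu|_{L^2}^2+\int_0^T|u|_{I_l}^2dt
\lesssim|w^lu(0)|_{L^2}^2+\int_0^T|G_k|_{I_l^*}^2dt .
\]
Multiply by $\sum_{|\alpha|\le N}k^{2\alpha}$ and sum over $k$. This proves
\eqref{linest}, and shows that the Fourier series converges in $C([0,T];H^N_l)$.
\end{proof}

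\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\langle k\rangle=1+|k|$. We have
$\langle k\rangle^N\lesssim\langle j\rangle^N+\langle k-j\rangle^N$, and
$\sum_{j\in\mathbb Z^3}\langle j\rangle^{-2N}<\infty$ because $N\ge2$. So Theorem
\ref{thm:upper} and Young's inequality for the Fourier coefficients give, for every
$l\ge0$,
\begin{equation}\label{bilinear}
\|\Gamma(f,h)\|_{I^*_{l,N}}\lesssim\|f\|_{H^N_0}\|h\|_{I_{l,N}}.
\end{equation}

\emph{Existence.} Map $h\in X_{l+m}$ to the solution given by Proposition
\ref{prop:lin} with data $f_0$ and source $\Gamma(h,h)$. This is allowed because
$P\Gamma(h,h)=0$. By \eqref{bilinear}, $\Gamma$ is a bounded bilinear map from
$X_{l+m}\times X_{l+m}$ to $Y_{l+m}$. So for small $\eta_0$ our map is a contraction
of the closed ball of radius $2C_{l+m}\|f_0\|_{H^N_{l+m}}$. Its fixed point $f$
solves \eqref{eq}, is continuous in $H^N_{l+m}$, and satisfies
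\begin{equation}\label{global}
\|f\|_{X_{l+m}}\lesssim\|f_0\|_{H^N_{l+m}}\le\eta_0 .
\end{equation}

\emph{Uniqueness.} Let $h\in X_0$ be another solution, not assumed small. Then
$d=h-f$ solves the linear problem with source
$\Gamma(h,h)-\Gamma(f,f)=\Gamma(f,d)+\Gamma(d,h)$. If $d(t_0)=0$, then
\eqref{linest} and \eqref{bilinear} on $(t_0,t_0+\delta)$ give
\[
\|d\|_{X_0}\le C\big(\eta_0+\|h\|_{L^2(t_0,t_0+\delta;I_{0,N})}\big)\|d\|_{X_0}.
\]
For small $\eta_0$ and $\delta$ the factor is less than one, uniformly in $t_0$.
Hence $d=0$.

\emph{Decay.} Let $\cE_l(t)=\|f(t)\|_{H^N_l}^2$, and assume $f_0\ne0$. Apply
\eqref{linest} on $(t,\infty)$, and absorb the source using \eqref{bilinear} and
\eqref{global}. With $K=4C_l^2$ we get
\begin{equation}\label{tail}
\sup_{t'\ge t}\cE_l(t')+\int_t^\infty\|f\|_{I_{l,N}}^2dt'\le K\cE_l(t).
\end{equation}
The same holds with $l$ replaced by $0$.

If $\kappa\ge0$, put $a=0$ and $\bar\cE=\sup_t\cE_l\le K\cE_l(0)$. If $\kappa<0$ and
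$m>0$, put $a=|\kappa|/(4m)$ and $\bar\cE=\sup_t\cE_{l+m}\lesssim\cE_{l+m}(0)$. In
both cases
\[
\cE_l^{1+a}\le\bar\cE^{\,a}\|f\|_{I_{l,N}}^2 .
\]
In the first case this holds because $\nu\ge1$. In the second it is H\"older's
inequality, since $\nu w^{2ma}=1$. So $y=\cE_l/\bar\cE$ satisfies
\[
y\le1,\qquad y(t')\le Ky(t)\quad(t'\ge t),\qquad\int_t^\infty y^{1+a}dt'\le Ky(t).
\]
Let $t_0=0$ and $t_{n+1}=t_n+K(2K)^{1+a}2^{na}$. Suppose that $y\le2^{-n}$ on
$[t_n,\infty)$. The integral inequality forces $y\le2^{-n-1}/K$ at some point of
$[t_n,t_{n+1}]$, and then $y\le2^{-n-1}$ on $[t_{n+1},\infty)$. By induction,
$y\le2^{-n}$ on $[t_n,\infty)$ for all $n$.

If $a>0$, then $t_n\lesssim2^{na}$, so $y\lesssim(1+t)^{-1/a}$. This is
\eqref{softdecay}. If $a=0$, then $t_n=2K^2n$, so $y$ decays exponentially. To make
the rate independent of $l$, use this only with weight zero:
$\cE_0(t)\lesssim e^{-c_1t}\cE_0(0)$, with $c_1>0$ independent of $l$ and $m$. Sum
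\eqref{wenergy} over $k$ as before, and absorb the source using \eqref{bilinear} and
\eqref{global}. Since $\nu\ge1$,
\[
\frac d{dt}\cE_l+\frac{c_0}2\cE_l\le C\cE_0 .
\]
Gronwall's inequality gives \eqref{harddecay} whenever
$0<2\lambda<\min\{c_1,c_0/2\}$.
\end{proof}

\begin{remark}\label{rem:const}
The constant in \eqref{softdecay} is needed: for fixed $m$, the bound
$\|f(t)\|_{H^N_l}\le\|f_0\|_{H^N_{l+m}}$ for small data cannot hold for all large
$l$. To see this, take nonzero smooth $\phi,\psi\ge0$ supported in $\{|p|\le1\}$ and
$\{2\le|p|\le3\}$ respectively. Put $\phi_\delta=\delta^{-3/2}\phi(\cdot/\delta)$,
and define $\psi_\delta$ likewise. For small $\delta$ the product of their supports
lies in $\Omega$. Lemma \ref{lem:kernel} and Theorem \ref{thm:upper} then give
\[
\langle\Gamma(M,\phi_\delta),\psi_\delta\rangle
=\int M_*M'_*\phi_\delta\psi_\delta'\dS\gtrsim\delta^{-\gamma},\qquad
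|\langle\Gamma(\phi_\delta,M),\psi_\delta\rangle|\lesssim\delta^{-\gamma/2}.
\]
So we can fix $\delta$ with $\langle L\phi_\delta,\psi_\delta\rangle\ne0$. Let $h$
solve the linear problem with $G=0$ and $h(0)=\phi_\delta\cos x_1$. As
$\epsilon\to0$, the solution of \eqref{eq} with data $\epsilon h(0)$ is
$\epsilon h+O(\epsilon^2)$ in each $X_l$. The supposed bound would therefore hold
for $h$. Taking $l$-th roots and letting $l\to\infty$, we would get $h=0$ for
$|p|>\delta$. The equation would then give $\langle Lh,\psi_\delta\rangle=0$ for
almost all $(t,x)$. By \eqref{L2L2} we may let $t\to0$, and we reach a
contradiction.
\end{remark}

\end{document}
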